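\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\psync}{\mathcal{P}_{\mathsf{sync}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact synchronization threshold and the basin of the synchronous state for the finite-$N$ Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the transition to full synchrony in the Kuramoto model with $N$ random frequencies. For Gaussian frequencies, Bronski, DeVille and Park placed the critical coupling between $\sqrt{2\ln N}$ and twice that value. We show that the lower value is correct and that the fluctuations are Gumbel, and we find the sharp threshold for every distribution of unbounded support. Our main result is that the same threshold governs the dynamics. For Gaussian and other regular tails, with probability tending to one, the stable synchronous state attracts all but a fraction $O(N^{-1/16})$ of the torus at \emph{every} coupling for which it exists. In the critical window the number of drifting oscillators is asymptotically Poisson. We also show that, for all but a vanishing fraction of initial data, the pathwise critical coupling is at most an absolute constant times the spread of the frequencies. Ha and Ryoo conjectured this for almost all data, and we prove that in that form it is false.
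\end{abstract}

\section{Introduction}

\subsection{History of the problem}

The Kuramoto model~\cite{Kuramoto} is the standard description of oscillators with different natural frequencies that are drawn into a common rhythm; see~\cite{Strogatz} for a review. For finitely many oscillators there are two basic questions. How strong must the coupling be for a stable synchronous state to exist? And how strong must it be for the system to reach that state?

For given frequencies the first question is well understood. Following Ermentrout~\cite{Ermentrout}, the locked states and their stability were analyzed in~\cite{AR,MS}, and Verwoerd and Mason~\cite{VM1} gave a formula for the critical coupling $K_c$. They also proved that $K_c$ converges for bounded random frequencies~\cite{VM2}. Bronski, DeVille and Park~\cite{BDP} found that for Gaussian frequencies $K_c$ grows like $\sqrt{\ln N}$. Their bounds differ by a factor of two, and their simulations point to the lower one. Bronski, Carty and DeVille~\cite{BCD} obtained upper and lower bounds for general distributions from the extreme value law of a quantity comparable to $K_c$. For further geometric bounds see~\cite{GGA}, and for the existence of partially locked states see~\cite{DSA,BW}.

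Much less is known about the second question. Let $D$ be the spread of the frequencies. D\"orfler and Bullo~\cite{DB} showed that a coupling $K>D$ synchronizes initial data lying in a suitable arc. Ha and Ryoo~\cite{HR} proved locking when $K>1.6D/r_0^2$, where $r_0$ is the initial order parameter, and for almost all data when $K>1.6ND$. Morales and Poyato~\cite{MP} treated the kinetic equation, and particles sampled from it, when the initial density has a nonzero order parameter. Uniformly random phases have $r_0\asymp N^{-1/2}$, so for them these results need a coupling about $N$ times larger than $K_c$. It is conjectured in~\cite{HR} that the factor $N$ can be removed, and it is asked in~\cite[Question 8.3]{CDHR} whether the two thresholds coincide.

\subsection{Problem Formulation}

We consider the system
\begin{equation}\label{eq:K}
\frac{d\theta_j}{dt}=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j),\qquad j=1,\dots,N.
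\end{equation}
The coupling constant of~\cite{BDP} is $\gamma=K/N$. In a rotating frame we may assume $\sum_j\omega_j=0$. Random frequencies are thus of the form $\omega_j=\chi_j-\bar\chi$, where the $\chi_j$ are independent copies of a random variable $\chi$ and $\bar\chi$ is their average. Subsets of $\T^N$ are measured with normalized Lebesgue measure.

\begin{define}
A \emph{fully synchronous solution} is an equilibrium of~\eqref{eq:K} whose Jacobian is negative semi-definite with a one-dimensional kernel. Its \emph{basin} is the set of initial data converging to one of its rotations. For random frequencies, $\psync(\gamma,N)$ is the probability that such a solution exists when $K=N\gamma$.
\end{define}

\begin{define}
Regard the phases as real numbers. A solution \emph{locks} if all the differences $\theta_j-\theta_k$ converge. Its \emph{number of drifting oscillators} is $N$ minus the size of the largest set of oscillators whose differences stay bounded. Following~\cite{HR}, the \emph{pathwise critical coupling} is
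\[
K_p(\theta^0,\omega):=\inf\{K'>0:\text{ the solution starting at $\theta^0$ locks for every }K>K'\}.
\]
\end{define}

Put $\varphi(N)=\sqrt{2\ln N}/(N+1)$. The main theorem of~\cite{BDP} says that for standard Gaussian frequencies $\psync(\delta\varphi(N),N)$ tends to $0$ if $\delta<1$ and to $1$ if $\delta>2$. In Corollary~\ref{cor:gauss} we show that the limit is $1$ for all $\delta\ge1$, and more precisely that
\begin{equation}\label{eq:gumbel}
\lim_{N\to\infty}\psync\Big(\frac{K_N(x)}N,N\Big)=e^{-e^{-x}},\qquad
K_N(x):=\sqrt{2\ln N}+\frac{x+\frac12-\frac12\ln(\pi\ln N)}{\sqrt{2\ln N}}.
\end{equation}
This part is a fairly direct consequence of the formula for $K_c$, which we recall in Section~\ref{sec:critical}.

Most of our work concerns the dynamics. In Section~\ref{sec:basin} we prove a deterministic theorem describing the long-time behavior of all but a fraction $O(N^{-1/16})$ of initial data. It applies once $K$ exceeds an absolute constant times the standard deviation of the frequencies. In Section~\ref{sec:large} we deduce that, for Gaussian and many other distributions, the fully synchronous solution attracts nearly the whole torus as soon as it is born. We also find the law of the number of drifting oscillators, and the first-order threshold for every unbounded distribution.

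Section~\ref{sec:examples} contains examples, one of which shows that $K_p\ge c\sqrt N D$ on an open set of pairs $(\theta^0,\omega)$. This disproves~\cite[Conjecture 2.1]{HR} as stated. In Section~\ref{sec:scaling} we discuss the scalings and what remains open.

\section{Characterization of the Critical Coupling}\label{sec:critical}

\subsection{Notation}

We write $\av{a}=N^{-1}\sum_ja_j$. Throughout, $\av\omega=0$ and $\omega\ne0$. We set
\[
\sigma=\av{\omega^2}^{1/2},\qquad M=\max_j|\omega_j|,\qquad D=\max_{j,k}(\omega_j-\omega_k),
\]
so that $\sigma\le M\le D$. The order parameter is $z=re^{i\psi}=\av{e^{i\theta}}$. Where $r>0$ we put $\phi_j=\theta_j-\psi$ and $\nu=\dot\psi$. Then
\begin{equation}\label{eq:phi}
\dot\phi_j=\omega_j-\nu-Kr\sin\phi_j,\qquad r=\av{\cos\phi},\qquad \av{\sin\phi}=0.
\end{equation}
Define
\[
R(u)=\Big\langle\sqrt{(1-\omega^2/u^2)_+}\Big\rangle,\qquad K_c=\min_{u\ge M}\frac u{R(u)},
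\]
and let $u_K$ be the largest positive root of Kuramoto's self-consistency equation $u=KR(u)$, when there is one. Our error terms are
\[
\eta=N^{-1/3}\ln N,\qquad \beta=\beta(K)=\frac1K\big\langle|\omega|\mathbf 1_{|\omega|>K/2}\big\rangle+\eta .
\]
Note that $\beta$ is non-increasing in $K$, and that $\beta\le2\sigma^2/K^2+\eta$.

\subsection{Equilibria}

The following proposition is known~\cite{AR,MS,VM1}. We include a proof, which uses the rank-two structure of the Jacobian as in~\cite{MS,BDP}.

\begin{prop}\label{prop:static}
There are no equilibria if $K<K_c$, and a fully synchronous solution exists if and only if $K>K_c$. In that case $u_K>M$, and up to rotation this solution is $\phi_j^*=\arcsin(\omega_j/u_K)$. At every other equilibrium the Jacobian has a positive eigenvalue.
\end{prop}

\begin{proof}
At an equilibrium $\omega_j=u\sin\phi_j$ with $u=Kr$. Hence $u\ge M$ and $r\le R(u)$, so $K\ge K_c$. With $c_j=\cos\phi_j$ and $s_j=\sin\phi_j$, the Jacobian is
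\[
J=-u\operatorname{diag}(c)+\tfrac KN(cc^T+ss^T).
\]
If some $c_j\le0$, then $J_{jj}>0$ and $J$ has a positive eigenvalue. Otherwise $u>M$ and $u=KR(u)$; conversely, each such root gives an equilibrium. In this case $J$ is congruent to $-I+QQ^T$, where $Q=(K/Nu)^{1/2}\operatorname{diag}(c)^{-1/2}[c,s]$ is an $N\times2$ matrix and
\[
Q^TQ=\frac Ku\begin{pmatrix}\av c&\av s\\ \av s&\av{s^2/c}\end{pmatrix}=\begin{pmatrix}1&0\\0&KR'(u)\end{pmatrix}.
\]
So the equilibrium is fully synchronous exactly when $KR'(u)<1$, and $J$ has a positive eigenvalue when $KR'(u)>1$.

The function $KR(u)-u$ is strictly concave on $[M,\infty)$ and tends to $-\infty$. Its maximum is positive exactly when $K>K_c$. In that case its derivative is negative at the largest root and positive at any other root. If $K=K_c$, the derivative vanishes at any root $u>M$.
\end{proof}

\begin{lem}\label{lem:bounded}
A solution with bounded phase differences converges to an equilibrium. For fixed $K>K_c$, almost every initial condition whose solution has bounded differences lies in the basin of $\phi^*$.
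\end{lem}

\begin{proof}
The first statement is the \L ojasiewicz theorem for the analytic gradient flow~\eqref{eq:K}; see~\cite{HLX} or~\cite[Proposition 2.1]{HR}. By the center-stable manifold theorem~\cite[Theorem III.7]{Shub}, an equilibrium with a positive eigenvalue has a neighborhood such that the points whose forward orbits stay in it form a null set. Countably many of these neighborhoods cover all such equilibria. Preimages of null sets under the time-$n$ maps are null, and the second statement follows.
\end{proof}

\begin{lem}\label{lem:root}
If $K\ge10\sigma$, then $u_K$ exists and $1-2\sigma^2/K^2\le u_K/K\le1$. Moreover
\begin{equation}\label{eq:lip}
K|R(u)-R(u')|\le\tfrac12|u-u'|+2K\beta\qquad\text{for }u,u'\in[0.9K,K].
\end{equation}
If $K\ge K_c$, then $u_K\ge MK/K_c$.
\end{lem}

\begin{proof}
The first claim follows from $1-\sigma^2/u^2\le R(u)\le1$ and the intermediate value theorem. In~\eqref{eq:lip}, a term with $|\omega_j|\le K/2$ has derivative at most $2\omega_j^2/K^3$, and the other terms form a fraction at most $2\beta$ of the total. Finally, let $u_c\ge M$ attain the minimum defining $K_c$, and let $u=u_cK/K_c$. Since $R$ is non-decreasing, $KR(u)\ge u$, and so $u_K\ge u$.
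\end{proof}

\section{Lower Bounds on the Basin of Attraction}\label{sec:basin}

In this section the frequencies are arbitrary. We prove the following.

\begin{thm}\label{thm:det}
There are absolute constants $\eps_0,C_1,C_2,A,N_0>0$ with the following property. For every $N\ge N_0$ and every $\omega$ there is a set $\G\subset\T^N$ of measure at least $1-C_2N^{-1/16}$ such that, for every $K\ge\sigma/\eps_0$, we have $C_1\beta\le1/100$ and:
\begin{enumerate}
\item[(a)] Every solution starting in $\G$ satisfies
\[
\limsup_{t\to\infty}\big(|Kr-u_K|+|\nu|\big)<C_1K\beta .
\]
As $t\to\infty$, $\phi_j$ stays bounded if $|\omega_j|<u_K-C_1K\beta$, and $|\phi_j|\to\infty$ if $|\omega_j|>u_K+C_1K\beta$.
\item[(b)] If $K>K_c$ and at most one index satisfies $|\omega_j|>u_K-AK\beta$, then almost every point of $\G$ lies in the basin of the fully synchronous solution.
\end{enumerate}
\end{thm}

\begin{corr}\label{cor:path}
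For $\theta^0\in\G$ we have $K_p\le D/\eps_0$. If $K_c\ge\sigma/\eps_0$, then also
\[
K_c\le K_p\le(1+4C_1\beta(K_c))K_c .
\]
\end{corr}

\begin{proof}
By Theorem~\ref{thm:det}(a) and Lemma~\ref{lem:bounded}, the solution locks whenever $K\ge\sigma/\eps_0$ and $u_K-M>C_1K\beta$. This holds for $K\ge D/\eps_0$. For $K\ge K_c\ge\sigma/\eps_0$, Lemma~\ref{lem:root} gives $u_K-M\ge u_K(1-K_c/K)\ge(K-K_c)/2$, which yields the second upper bound. The lower bound holds because there are no equilibria below $K_c$.
\end{proof}

The proof follows a solution through three stages: the escape from incoherence, the formation of a cluster, and the capture of the last oscillator. Rescaling time, we take $K=1$ in the rest of this section, and write $\eps=\sigma\le\eps_0$ and $r_*=u_K\in[1-2\eps^2,1]$.

The constants are chosen in the following order: a small $\alpha>0$, then $C_1\ge1$ and $A=48^2C_1$, then $\eps_0$, and finally $N_0$. We put $p=\alpha^4/120$. The letters $C,c$ denote absolute constants independent of these choices, while $C_\alpha$ may depend on $\alpha$.

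\subsection{The set of good initial data}

Let $h=N^{-1/3}$. Divide the indices into \emph{blocks} $\{j:mh\le\omega_j/\sigma<(m+1)h\}$, $m\in\mathbb Z$, of sizes $n_m$. The blocks do not depend on the original value of $K$, and frequencies in one block differ by at most $h$.

\begin{lem}\label{lem:equi}
Outside a set of $\theta^0$ of measure $2/N$, the following hold for all $K\ge\sigma$.
\begin{enumerate}
\item[(i)] Let $I$ be a set of indices such that, in each block, the phases $\theta_j^0$ with $j\in I$ lie in an arc of length $l$. Then $|I|/N\le l/2\pi+C\eta$.
\item[(ii)] If $f:\R\to\mathbb C$ has $|f|\le3$ and Lipschitz constant $L$, then $|\av{f(\omega)e^{ik\theta^0}}|\le C\eta+Lh$ for $k=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart} says that the empirical distribution function of $n$ independent samples deviates from the true one by more than $t$ with probability at most $2e^{-2nt^2}$. Apply it to each nonempty block with $t=(\ln N/n_m)^{1/2}$. Outside a set of measure $2/N$, every arc then contains its expected number of phases from block $m$, up to an error $2\sqrt{n_m\ln N}$. By Cauchy--Schwarz,
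\[
\Big(\sum_m\sqrt{n_m}\Big)^2\le\sum_mn_m(1+m^2h^2)\sum_m\frac1{1+m^2h^2}\le\frac{CN}h=CN^{4/3}.
\]
This gives (i). Integration by parts bounds the sum of $e^{ik\theta_j^0}$ over block $m$ by $C\sqrt{n_m\ln N}$. Replacing $f$ by a constant on each block gives (ii).
\end{proof}

Next we construct the amplitude of the unstable mode of the incoherent state, using the dispersion relation of Strogatz and Mirollo~\cite{SM}. The map
\[
\lambda\mapsto\frac12+\frac12\Big\langle\frac{i\omega}{\lambda-i\omega}\Big\rangle
\]
sends the disc $|\lambda-\frac12|\le\frac14$ into the disc $|\lambda-\frac12|\le2\eps$, with Lipschitz constant at most $8\eps$. Let $\lambda$ be its fixed point, and define
\[
a_j=\frac1{2(\lambda-i\omega_j)},\qquad w=\av{ae^{i\theta}}.
\]
Then $\av a=1$, $|a_j|\le2$ and $\av{|a-1|}\le12\eps$.

\begin{lem}\label{lem:ball}
Outside a set of $\theta^0$ of measure $CN^{-1/16}$, we have $|w(0)|\ge N^{-5/8}$ simultaneously for all $K\ge\sigma/\eps_0$.
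\end{lem}

\begin{proof}
Write $\omega_j=\eps\hat\omega_j$, where $\av{\hat\omega^2}=1$. Varying $K$ amounts to varying $\eps\in[0,\eps_0]$ with $\hat\omega$ fixed. By the implicit function theorem $\lambda$ is $C^1$ in $\eps$ with $|\partial_\eps\lambda|\le C$, so $|\partial_\eps a_j|\le C(1+|\hat\omega_j|)$. Let $W(\eps)=\sqrt N\,w(0)$, with $\theta^0$ uniformly distributed. Then
\[
\E|W'|^4\le2\av{|\partial_\eps a|^2}^2\le C.
\]
The characteristic function of $W\in\R^2$ is $\prod_jJ_0(|a_j||\xi|/\sqrt N)$. The Bessel function satisfies $|J_0(x)|\le(1+cx^2)^{-1/4}$, and at least half of the $|a_j|$ are at least $1/2$. So the product is bounded in modulus by $(1+c|\xi|^2/N)^{-N/8}$, whose integral is at most $C$. Hence the density of $W(\eps)$ is at most $C$.

If $\min_\eps|W|\le q$ and $|W(0)|>2q$, then $\int|W'|\mathbf 1_{|W|\le2q}\,d\eps\ge q$. By the inequalities of Markov and H\"older,
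\[
\P\big(\min_\eps|W|\le q\big)\le Cq^2+Cq^{-1}(q^2)^{3/4}.
\]
Take $q=N^{-1/8}$.
\end{proof}

We let $\G$ be the set of $\theta^0$ for which the conclusions of both lemmas hold. From now on $\theta^0\in\G$.

\subsection{Escape from incoherence}

\begin{lem}\label{lem:escape}
There is a time $t_1\le2\ln N$ with $\int_0^{t_1}r\,dt\le p$ and $r(t_1)\ge p^2/2$.
\end{lem}

\begin{proof}
The variables $x_j=e^{i\theta_j}$ satisfy
\begin{equation}\label{eq:riccati}
\dot x_j=i\omega_jx_j+\tfrac12(z-\bar zx_j^2).
\end{equation}
Since $i\omega_ja_j=\lambda a_j-\frac12$ and $\av a=1$, we obtain the exact identity
\[
\dot w=\lambda w-\tfrac12\bar z\av{ax^2}.
\]
Let $P(t)=\eta/\eps_0+\int_0^tr$. We have $|\theta_j(t)-\theta_j^0-\omega_jt|\le\int_0^tr$. Apply Lemma~\ref{lem:equi}(ii) to $(a-1)e^{i\omega t}$ and to $ae^{2i\omega t}$. For $t\le2\ln N$ this gives, with an absolute constant $C_0$,
\[
|z-w|\le C_0\eps_0P,\qquad|\av{ax^2}|\le C_0P .
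\]
In particular $\dot P=r\le|w|+C_0\eps_0P$.

For large $N$ we have $P(0)<p$ and $P(0)^2<N^{-5/8}\le|w(0)|$. Let $t_1$ be the first time at which $P=p$, or $P^2=|w|$, or $t=2\ln N$. On $[0,t_1]$,
\[
\frac d{dt}\ln|w|\ge\frac12-2\eps_0-\frac{C_0p}2-\frac{C_0^2\eps_0}2\ge0.4 .
\]
Since $|w|\le2$, this excludes $t_1=2\ln N$. If $P^2=|w|$ at $t_1$, then at that time $\frac d{dt}\ln P^2\le2p+2C_0\eps_0<0.4$. So $P^2/|w|$ would be decreasing when it first reaches $1$, which is impossible. Thus $P(t_1)=p$, and $r(t_1)\ge p^2-C_0\eps_0p\ge p^2/2$.
\end{proof}

\subsection{Formation of the cluster}

The next lemma uses the M\"obius structure of identical oscillators~\cite{MMS}, followed by a majority cluster argument of the kind used in~\cite{HR}.

\begin{lem}\label{lem:cluster}
There is a time $t_2\le3\ln N$ with $\int_0^{t_2}r\,dt\le C_\alpha$ such that
\[
1-r\le\alpha^2,\qquad|r-r_*|+|\nu|\le3\alpha^2\qquad\text{for all }t\ge t_2 .
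\]
\end{lem}

\begin{proof}
Let $\vartheta$ solve~\eqref{eq:K} with all frequencies zero and $\vartheta(t_1)=\theta(t_1)$, and let $\tilde re^{i\tilde\psi}$ be its order parameter. Then $\frac d{dt}\ln\tilde r=\av{\sin^2(\vartheta-\tilde\psi)}$. Hence there is a time $t_2\le t_1+p^{-3}\ln(2/p^2)$ at which this average is at most $p^3$. At that time all but a fraction $p$ of the $\vartheta_j$ lie in the two opposite arcs where $|\sin(\vartheta-\tilde\psi)|\le p$.

All the $e^{i\vartheta_j}$ solve the same Riccati equation, so between $t_1$ and $t_2$ they are moved by a single M\"obius map of the circle. Let $q_1,q_2$ be the endpoints of one arc, and let $q_3=-q_1$, $q_4=-q_2$ be those of the other. The cross-ratio
\[
\frac{|q_1-q_2||q_3-q_4|}{|q_1-q_3||q_2-q_4|}=p^2
\]
is preserved by the map. So one of the two preimage arcs has a chord of length at most $2p$. Since the preimages are disjoint, one of them has length at most $\pi p$. The oscillators of a given block that lie in it at time $t_1$ started in an arc of length $\pi p+2p+ht_1$. By Lemma~\ref{lem:equi}(i), it contains a fraction at most $p$ of all the oscillators.

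Therefore one arc holds a fraction at least $1-2p$ at time $t_2$, and $\tilde r(t_2)\ge1-5p$. Gronwall's inequality gives $\av{|\theta-\vartheta|}\le\eps e^{2(t_2-t_1)}\le p$ at $t_2$. Thus $1-r(t_2)\le6p=\alpha^4/20$.

Differentiating $z$, and using $\av\omega=\av{\sin\phi}=0$, we find
\begin{equation}\label{eq:nu}
r\nu=\big\langle(\cos\phi-1)(\omega-r\sin\phi)\big\rangle,\qquad\text{so}\qquad|\nu|\le\eps/r+1-r .
\end{equation}
By Markov's inequality, all but a fraction $\alpha^2/4$ of the oscillators have $|\omega_j|\le\alpha/10$ and $|\phi_j(t_2)|\le\alpha$. As long as all of these remain in $[-\alpha,\alpha]$, we have $r\ge1-\alpha^2$ and $|\nu|\le2\alpha^2$. But then~\eqref{eq:phi} points strictly inward at $\phi_j=\pm\alpha$, so they remain there forever.
\end{proof}

We now look at a single oscillator in a nearly constant field. Put $\ell_j=\frac12\sqrt{r_*-|\omega_j|}$ when $|\omega_j|<r_*$. If $0<4\kappa\le r_*-|\omega_j|$, the set $\{\phi:|r_*\sin\phi-\omega_j|\le2\kappa\}$ consists of two arcs,
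\[
S_j(\kappa)\subset(-\pi/2,\pi/2),\qquad U_j(\kappa)\subset(\pi/2,3\pi/2).
\]

\begin{lem}\label{lem:scalar}
Suppose that $0<4\kappa\le r_*-|\omega_j|$, and that $r\ge0.9$ and $|r-r_*|+|\nu|\le\kappa$ for $t\ge t_0$. Then either $\phi_j\in U_j(\kappa)$ for all $t\ge t_0$, or $\phi_j$ enters $S_j(\kappa)$ and stays there. On both arcs $r|\cos\phi|\ge\ell_j$.
\end{lem}

\begin{proof}
We have $|\dot\phi_j-(\omega_j-r_*\sin\phi_j)|\le\kappa$. So off the two arcs, and at their endpoints, $\phi_j$ moves from $U_j$ toward $S_j$ with speed at least $\kappa$. On the arcs, $\cos^2\phi\ge1-|\sin\phi|\ge(r_*-|\omega_j|)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(a)]
If $|\omega_j|\le1/2$, then Lemma~\ref{lem:scalar} applies with $\kappa=3\alpha^2$ and $t_0=t_2$, and $\ell_j\ge0.3$. Call such a $j$ \emph{antipodal} if $\phi_j$ stays in $U_j$, and \emph{regular} otherwise.

Let $j,k$ be antipodal and in the same block, and put $d=\phi_j-\phi_k$. For $t\ge t_2$ we have $\dot d=\omega_j-\omega_k+q(t)d$ with $q\ge0.3$. Since $d$ stays bounded, $|d(t_2)|\le4h$. At all times $d=\theta_j-\theta_k$ modulo $2\pi$, and $|\dot d|\le h+r|d|$. Integrating backward,
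\[
|d(0)|\le(4+t_2)\,h\exp\Big(\int_0^{t_2}r\Big)\le C_\alpha\eta .
\]
By Lemma~\ref{lem:equi}(i), the antipodal fraction is at most $C_\alpha\eta$. Hence the set $I$ of all indices that are not regular satisfies
\begin{equation}\label{eq:irregular}
\av{(1+|\omega|)\mathbf 1_I}\le C_\alpha\beta .
\end{equation}

Let $\Delta=\limsup(|r-r_*|+|\nu|)\le3\alpha^2$, and take $\kappa\in(\Delta,4\alpha^2]$. A regular oscillator eventually has $\cos\phi_j>0$, so it eventually lies in $S_j(\kappa)$. Then
\[
\Big|\cos\phi_j-\sqrt{1-\omega_j^2/r_*^2}\Big|\le C\kappa(|\omega_j|+\kappa),\qquad|\omega_j-r\sin\phi_j|\le3\kappa .
\]
Average the first bound and use $r_*=R(r_*)$. Insert the second in~\eqref{eq:nu} and use $\av{1-\cos\phi}\le\alpha^2$. Together with~\eqref{eq:irregular} this gives
\[
\Delta\le C\kappa(\eps+\kappa+\alpha^2)+C_\alpha\beta .
\]
Letting $\kappa\downarrow\Delta$, we get $\Delta\le C\alpha^2\Delta+C_\alpha\beta$. We now fix $\alpha$ so small that $C\alpha^2\le1/2$ and all earlier requirements hold. Then $\Delta<C_1\beta$ for a suitable $C_1$.

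If $|\omega_j|<r_*-C_1\beta$, then for large $t$ we have $\dot\phi_j<0$ at $\pi/2$ and $\dot\phi_j>0$ at $-\pi/2$, modulo $2\pi$. So $\phi_j$ is bounded. If $|\omega_j|>r_*+C_1\beta$, then $\dot\phi_j$ is eventually bounded away from zero.
\end{proof}

\subsection{The last oscillator}

We turn to part (b). Since $\alpha$ is now fixed, we write $C$ for $C_\alpha$. Put
\[
\kappa=C_1\beta,\qquad\mu=12\sqrt\kappa .
\]
Label the oscillators so that $|\omega_j|\le r_*-A\beta$ for $j\ge2$. Then $\ell_j\ge2\mu$ for $j\ge2$. By Lemma~\ref{lem:bounded}, it suffices to show that the phase differences stay bounded for almost every $\theta^0\in\G$. This follows from (a) if $|\omega_1|<r_*-\kappa$. By the symmetry $(\theta,\omega)\mapsto(-\theta,-\omega)$ we may therefore assume that $r_*-\kappa\le\omega_1<r_*$.

For $B\subset\{2,\dots,N\}$, let $\X_B$ be the compact set of configurations such that
\[
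|r-r_*|+|\nu|\le\kappa,\qquad\phi_j\in U_j(\kappa)\ \text{ for }j\in B,\qquad\phi_j\in S_j(\kappa)\ \text{ for }j\notin B\cup\{1\}.
\]
Here $\nu$ is regarded as a function of the configuration, through~\eqref{eq:nu}. By (a), Lemma~\ref{lem:scalar} and~\eqref{eq:irregular}, every solution starting in $\G$ eventually remains in some $\X_B$ with $|B|\le C\beta N$. We consider only such $B$.

Take two solutions $\phi,\phi'$ in $\X_B$. Let $d_j$ be the distance from $\phi_j$ to $\phi_j'$ on the circle, and let $F=|r-r'|+|\nu-\nu'|$. By~\eqref{eq:phi} and Lemma~\ref{lem:scalar}, for almost every $t$,
\begin{equation}\label{eq:dj}
\dot d_j\le-\ell_jd_j+F\quad(j\notin B\cup\{1\}),\qquad\dot d_j\ge\ell_jd_j-F\quad(j\in B).
\end{equation}

We also need to bound $F$ in terms of the $d_j$. We have
\[
r=\av{\cos\phi},\qquad\nu=r^{-1}\av{(\cos\phi-1)\omega}+\av{(1-\cos\phi)\sin\phi},
\]
with all $|\omega_j|\le1$, and the derivatives of $\cos\phi$ and $(1-\cos\phi)\sin\phi$ vanish at $0$. Hence $F\le C\av{gd}$, where $g_j=1$ for $j\in B\cup\{1\}$ and $g_j=|\omega_j|+\kappa$ otherwise. The indices with $j\in B$ or $|\omega_j|>1/2$ form a fraction at most $C\beta$, and all others have $\ell_j\ge0.3$. So
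\[
\frac1N\sum_{j\ge2}\frac{g_j}{\ell_j}\le C(\eps+\kappa+\beta/\mu),
\]
which is as small as we wish once $\eps_0$ is small and $N_0$ is large. Thus, for any $y_0,b\ge0$,
\begin{equation}\label{eq:gain}
d_j\le y_0+\frac{2b}{\ell_j}\ \text{ for all }j\ge2\quad\Longrightarrow\quad F\le Cy_0+\frac b2+\frac{Cd_1}N .
\end{equation}
Note also that $N\kappa\mu\ge N\beta^{3/2}\ge\sqrt N$.

The first of the next two lemmas is an argument of Lyapunov--Perron type.

\begin{lem}\label{lem:null}
If $B\neq\emptyset$, the points of $\T^N$ whose forward orbits stay in $\X_B$ form a null set.
\end{lem}

\begin{proof}
Fix $k\in B$. Take two such points which differ only in the coordinate $\theta_k$, by a distance $y$. By Fubini's theorem it suffices to show that $y=0$.

The two values of $\psi$ differ by at most $y_0=Cy/N$. So $d_j(0)\le y_0$ for $j\ne k$, and $d_k(0)\ge y-y_0$. Let $b=\sup_{t\ge0}e^{-\mu t}F(t)$, which is finite. Integrate~\eqref{eq:dj} forward from $0$ for $j\notin B\cup\{1\}$, and backward from $+\infty$ for $j\in B$. This gives
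\begin{equation}\label{eq:LP}
d_j(t)\le y_0+2be^{\mu t}/\ell_j\qquad(j\ge2).
\end{equation}

The first oscillator may rotate forever, so we straighten its motion. Let $V(\phi)=r_*(1-\sin\phi)+\kappa$. Then $\kappa\le V\le3$ and $|\partial_\phi V|/V\le\sqrt{2/\kappa}$. We have $\dot\phi_1=V(\phi_1)+E(t,\phi_1)$, where
\[
E=\omega_1-r_*-\kappa-\nu-(r-r_*)\sin\phi,\qquad|E|\le3\kappa,\qquad|\partial_\phi E|\le\kappa .
\]
In the coordinate $Y=\int_0^{\phi_1}d\phi/V$ this becomes $\dot Y=1+E/V$, and
\[
|\partial_Y(E/V)|=|\partial_\phi E-E\,\partial_\phi V/V|\le6\sqrt\kappa=\mu/2 .
\]
For the two solutions, therefore, $|\dot Y-\dot Y'|\le\frac\mu2|Y-Y'|+F/\kappa$. It follows that
\[
d_1(t)\le3|Y-Y'|\le C\kappa^{-1}(y_0+b/\mu)e^{\mu t}.
\]
Now~\eqref{eq:gain} gives $b\le Cy_0+b/2+Cb/(N\kappa\mu)$, so $b\le Cy_0$. By~\eqref{eq:LP},
\[
y\le y_0+d_k(0)\le Cy_0/\mu\le Cy/(N\mu).
\]
For large $N$ this forces $y=0$.
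\end{proof}

\begin{lem}\label{lem:capture}
If a solution eventually remains in $\X_\emptyset$, then $\phi_1$ is bounded.
\end{lem}

\begin{proof}
Suppose not. Then $\phi_1(t_n)\equiv\phi_1^*$ modulo $2\pi$ for some times $t_n\to\infty$. A limit of the translates $\phi(t_n+\cdot)$ is a solution which lies in $\X_\emptyset$ for all $t\in\R$. We compare it with the equilibrium $\phi^*\in\X_\emptyset$, so that $d_1(0)=0$. Put
\[
b=\sup_{t\le0}e^{\mu t}F(t),\qquad b_1=\sup_{t\le0}e^{\mu t}d_1(t),
\]
both of which are finite. Integrating~\eqref{eq:dj} from $-\infty$ gives $d_j(t)\le2be^{-\mu t}/\ell_j$ for $j\ge2$ and $t\le0$. By~\eqref{eq:gain}, $b\le Cb_1/N$.

Next, $\cos\phi_1^*\le\sqrt{2\kappa/r_*}\le\mu/4$, and so $|\dot d_1|\le(\mu/4+d_1)d_1+F$. As long as $d_1\le\mu/4$ on $[t,0]$, Gronwall's inequality run backward from $d_1(0)=0$ gives
\[
d_1(t)\le\int_t^0e^{\mu(s-t)/2}\,be^{-\mu s}\,ds\le\frac{2b}\mu e^{-\mu t}.
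\]
Suppose that, going backward, $d_1$ first reaches $\mu/4$ at time $t_*$. Then $e^{\mu t_*}\le8b/\mu^2$, and so $e^{\mu t}d_1(t)\le8\pi b/\mu^2$ for all $t\le t_*$. Whether or not this happens,
\[
b_1\le8\pi b/\mu^2\le Cb_1/(N\mu^2).
\]
Hence $b_1=b=0$, and every $d_j(0)$ vanishes.

Thus $\phi^*$ is a limit point of the original solution. Since $K>K_c$, it is asymptotically stable modulo rotation. So the solution converges to it, and $\phi_1$ is bounded after all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(b)]
By Lemma~\ref{lem:null} and the invariance of null sets under the flow, almost every solution starting in $\G$ eventually remains in $\X_\emptyset$. By Lemma~\ref{lem:capture} its phase differences are bounded, and Lemma~\ref{lem:bounded} finishes the proof.
\end{proof}

\section{Large $N$ limit}\label{sec:large}

We now take the frequencies at random. Where an initial condition appears, it is uniform on $\T^N$ and independent of the frequencies. ``With high probability'' means with probability tending to one as $N\to\infty$. To first order, the threshold needs no assumption on the tail.

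\begin{thm}\label{thm:first}
Let $\chi$ have any distribution of unbounded support, and let $X=\max_{j\le N}|\chi_j|$. Then $K_c/X\to1$ almost surely, and $K_p/X\to1$ in probability.
\end{thm}

\begin{proof}
Almost surely $X\to\infty$. For every $L$,
\[
\av{\chi^2}/X^2\le L^2/X^2+\av{\mathbf 1_{|\chi|>L}},
\]
so $\av{\chi^2}/X^2\to0$ by the law of large numbers. Hence $\bar\chi$ and $\sigma$ are $o(X)$, and $M/X\to1$. Since $M\le K_c\le M/R(M)\le M/(1-\sigma^2/M^2)$, the first claim follows. Also $\sigma/K_c\to0$ and $\beta(K_c)\to0$, so Corollary~\ref{cor:path} gives the second.
\end{proof}

For exact results we say that $\chi$ has a \emph{regular tail} if it has mean zero, finite variance and unbounded support, and if $H(x)=-\ln\P(|\chi|>x)$ is $C^1$ and satisfies $xH'(x)\le bH(x)$ for large $x$, with some constant $b$. The Gaussian and Laplace laws are examples, as are Student laws of finite variance. Put
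\[
\mathcal R(u)=\E\sqrt{(1-\chi^2/u^2)_+}.
\]

\begin{thm}\label{thm:main}
Let $\chi$ have a regular tail.
\begin{enumerate}
\item[(i)] With high probability, for every $K>K_c$ the basin of the fully synchronous solution has measure at least $1-C_2N^{-1/16}$.
\item[(ii)] For some $c>0$, with high probability $K_c\le K_p\le(1+N^{-c})K_c$.
\item[(iii)] Suppose that $N\P(|\chi|>v_N)\to\Lambda\in(0,\infty)$, and let $K=v_N/\mathcal R(v_N)$. Then $\psync(K/N,N)\to e^{-\Lambda}$, and the number of drifting oscillators converges in distribution to a Poisson variable of mean $\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
For large $x$, the hypothesis gives
\begin{equation}\label{eq:tail}
H(x)\le H(tx)\le t^bH(x)\qquad(t\ge1).
\end{equation}
Let $c=8^{-b}/100$. By~\eqref{eq:tail}, as long as $x$ is large and $H(x)\le2\ln N$, multiplying $x$ by a factor in $[1-N^{-c},1+N^{-c}]$ changes $H(x)$ by $o(1)$. We call this property $(*)$.

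Choose $y_N$ with $H(y_N)=\frac12\ln N$. With high probability $\sigma$ is bounded by a constant, $|\bar\chi|\le N^{-1/3}$, and $K_c\ge M\ge y_N/2$. By~\eqref{eq:tail} and Markov's inequality, with high probability the fraction of $j$ with $|\chi_j|>y_N/8$ is at most $N^{-25c}$. The Cauchy--Schwarz inequality then shows that
\begin{equation}\label{eq:small}
K\ge\sigma/\eps_0\quad\text{and}\quad\beta(K)\le N^{-3c}\qquad\text{for all }K\ge y_N/2 .
\end{equation}
Now (ii) follows from Corollary~\ref{cor:path}.

For (i), let $X_1\ge X_2$ be the two largest of the $|\chi_j|$. Up to an event of vanishing probability, $H(X_1)$ and $H(X_2)$ are distributed as the two largest of $N$ standard exponential variables. The gap between those is itself a standard exponential variable, and the larger one is at most $2\ln N$ with high probability. By $(*)$, with high probability $X_2\le(1-N^{-c})X_1$. So all but one of the $|\omega_j|$ are at most $(1-\frac12N^{-c})M$. For every $K>K_c$ we have $u_K>M$ and $u_K\ge K/2$, so these indices satisfy
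\[
u_K-|\omega_j|\ge\tfrac14N^{-c}K\ge AK\beta .
\]
Theorem~\ref{thm:det}(b) now applies.

For (iii), note that $v_N\ge y_N$ for large $N$, and that $v_N/K\to1$. The function $\sqrt{(1-t^2)_+}$ is bounded and H\"older continuous with exponent $1/2$. Hence $|R(v_N)-\mathcal R(v_N)|\le N^{-1/6}$ with high probability. By~\eqref{eq:lip} and~\eqref{eq:small},
\[
|u_K-v_N|\le2|KR(v_N)-v_N|+4K\beta\le CN^{-3c}K .
\]
By $(*)$, the expected number of $j$ with $\big||\chi_j|-v_N\big|\le N^{-c}v_N$ tends to zero, so with high probability there are none.

Let $Z=\#\{j:|\chi_j|>v_N\}$. This binomial variable converges to a Poisson variable of mean $\Lambda$. By Theorem~\ref{thm:det}(a), with high probability the $Z$ oscillators it counts have $|\phi_j|\to\infty$, and all the others have bounded $\phi_j$. So the number of drifting oscillators is $Z$.

On the same event, if $Z>0$ then $M>u_K$, and so $K\le K_c$ by Proposition~\ref{prop:static}. If $Z=0$, then $u:=u_K-5K\beta$ exceeds $M$, and~\eqref{eq:lip} gives $KR(u)>u$. So $K>K_c$. Therefore $\psync(K/N,N)=\P(Z=0)+o(1)$.
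\end{proof}

\begin{corr}\label{cor:gauss}
For standard Gaussian frequencies, parts (i) and (ii) of Theorem~\ref{thm:main} hold, and so does~\eqref{eq:gumbel}. At $K=K_N(x)$ the number of drifting oscillators is asymptotically Poisson with mean $e^{-x}$. In particular,
\[
\lim_{N\to\infty}\psync(\delta\varphi(N),N)=\begin{cases}0,&\delta<1,\\1,&\delta\ge1.\end{cases}
\]
\end{corr}

\begin{proof}
The tail is regular, since $xH'(x)\sim2H(x)$. We have $\mathcal R(u)=1-\frac1{2u^2}+O(u^{-4})$. So the equation $v_N/\mathcal R(v_N)=K_N(x)$ has a solution with
\[
v_N=K_N(x)-\frac1{2K_N(x)}+O\big(K_N(x)^{-3}\big),\qquad\frac{v_N^2}2=\ln N+x-\frac12\ln(\pi\ln N)+o(1).
\]
Since $\P(|\chi|>v)\sim\sqrt{2/\pi}\,e^{-v^2/2}/v$, we get $\Lambda=e^{-x}$.

For each fixed $x$, the coupling $N\delta\varphi(N)$ is eventually below $K_N(x)$ if $\delta<1$, and eventually above it if $\delta\ge1$. The last claim follows because $\psync(\gamma,N)=\P(K_c<N\gamma)$ is monotone in $\gamma$.
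\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Laplace and Cauchy frequencies}

For the density $\frac12e^{-|x|}$ we have $H(x)=x$ and $u/\mathcal R(u)=u+O(1/u)$. Theorem~\ref{thm:main} gives
\[
\psync\big((\ln N+x)/N,N\big)\to e^{-e^{-x}}.
\]
For the standard Cauchy law, $\P(X\le\gamma N)\to e^{-2/(\pi\gamma)}$. By Theorem~\ref{thm:first}, $\psync(\gamma,N)\to e^{-2/(\pi\gamma)}$ for each fixed $\gamma>0$, and $K_p/N$ has the same limit law as $K_c/N$.

\subsection{Two opposed groups and a fast oscillator}

Conjecture 2.1 of~\cite{HR} asserts that $K_p\le CD$ for almost every $(\theta^0,\omega)$, with $C$ an absolute constant; its strong form has $C=1$. Corollary~\ref{cor:path} proves a bound of this kind outside a set of initial data of small measure. We now show that this set cannot be replaced by a null set.

\begin{prop}\label{prop:counter}
There is a constant $c>0$ such that, for all large $N$, we have $K_p\ge c\sqrt N\,D$ on a nonempty open set of pairs $(\theta^0,\omega)$.
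\end{prop}

\begin{proof}
We do not center the frequencies here. Let $L=c_0\sqrt N$ with $c_0$ small. Take two groups of $\lfloor(N-1)/2\rfloor$ oscillators each, with frequencies within $N^{-2}$ of $1$ and of $-1$ respectively. Give the remaining one or two oscillators frequencies within $N^{-2}$ of $10$. Then $D\le12$.

Let $\pi-y$ be the mean phase of the first group minus that of the second, and let $s$ be the larger of the diameters of the two groups. Take any initial data with $s<1/N$ and $1.4<Ly<1.6$. All of these conditions are open. We let $K$ vary over $[L,2L]$, and follow the solution as long as $y$ stays in $I=[1/(2L),3/L]$.

Suppose that $s\le1/N$ and $y\in I$. If $j,k$ belong to one group and $\theta_j-\theta_k=1/N$, then
\[
\dot\theta_j-\dot\theta_k=\omega_j-\omega_k-2K\sin\Big(\frac1{2N}\Big)\cdot\frac1N\sum_l\cos\Big(\theta_l-\frac{\theta_j+\theta_k}2\Big).
\]
The last average equals $\frac12(1-\cos y)+O(1/N)$, which is at least $1/(40L^2)$ if $c_0$ is small. So the right side is at most $2N^{-2}-1/(50LN)<0$. Hence $s\le1/N$ as long as $y\in I$, and during this time
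\[
\dot y=K\sin y-2+O(L/N),\qquad Kr\le K\sin(y/2)+O(L/N)\le4 .
\]

At both endpoints of $I$, $\dot y$ points strictly outward. So the set of $K$ for which $y$ exits at the lower end and the set for which it exits at the upper end are disjoint and open in $[L,2L]$. The first contains $L$ and the second contains $2L$. By connectedness, there is a $K\in[L,2L]$ for which $y$ stays in $I$ forever.

For this $K$, a fast oscillator has $\dot\theta_j\ge5$ at all times, while the mean phase moves with speed $O(1/N)$. The solution does not lock, so $K_p\ge L\ge c_0\sqrt N\,D/12$.
\end{proof}

Since $K_c\le D$ by~\cite{DB}, it also follows that $K_p$ and $K_c$ need not agree almost everywhere. This answers~\cite[Question 8.3]{CDHR} in the negative for the first-order model.

\section{Scaling and Open Questions}\label{sec:scaling}

The formula $K=v_N/\mathcal R(v_N)$ has a simple meaning. The oscillators feel the field $Kr$ rather than $K$, and full synchrony sets in when this field reaches the largest frequency. For unit variance, $K-Kr\approx1/(2K)$. For Gaussian frequencies this correction has the same order as the fluctuations of the maximum, and it produces the shift by $\frac12$ in~\eqref{eq:gumbel}.

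Two conjectures about partial synchrony were made in the last section of~\cite{BDP}. The first is that synchronizing all but a fixed number $k$ of the oscillators requires the same scaling as synchronizing all of them. Corollary~\ref{cor:gauss} confirms this for random initial data, and shows that even the window is the same. At $K_N(x)$, the probability that at most $k$ oscillators drift tends to
\[
e^{-e^{-x}}\sum_{j\le k}\frac{e^{-jx}}{j!}.
\]
The second is that a fixed fraction of the oscillators synchronizes in the classical scaling. The existence of such states was shown in~\cite{BW}. Theorem~\ref{thm:det}(a) shows that they are reached from nearly all initial data: for $K\ge\sigma/\eps_0$, a fraction at least $1-4\sigma^2/K^2$ of the oscillators stays together forever.

We have not proved that the basin in Theorem~\ref{thm:main}(i) has full measure. Likewise, Proposition~\ref{prop:counter} uses the fact that $K_p$ involves all larger couplings at once, a distinction stressed by Ryoo~\cite{Ryoo} for the Winfree model. It does not decide whether, for each \emph{fixed} $K\ge CD$, almost every solution locks. The exponent $1/16$ is not optimized, and the constants in Theorem~\ref{thm:det} are far from practical values. Finally, for bounded frequency distributions $\sigma/K_c$ need not be small, and then our results determine the dynamical threshold only up to a constant factor.

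\end{document}
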